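\documentclass[runningheads,envcountsame]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,stmaryrd,mathpartir}

\newcommand{\sem}[1]{\llbracket #1\rrbracket}  % interpretation of [KGSU]
\newcommand{\lp}[1]{\langle #1\rangle}         % logical predicate
\newcommand{\pt}{\mathrm{pt}\,}
\newcommand{\Td}{\dot{T}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\kw}[1]{\mathsf{#1}}
\newcommand{\rl}[1]{\textsc{#1}}

\title{A Direct Soundness Proof for\\ Dependent Effect Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{A Direct Soundness Proof for Dependent Effect Systems}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
\emph{Dependent effect systems} bound the effects of a program by grades that
vary with its inputs. Kura, Gaboardi, Sekiyama and Unno proved such a system
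sound by building a closed comprehension category and an indexed graded monad
on it. We give a short proof of the same theorem, for the same interpretation,
that needs neither construction. We show that the interpretation of a type is
the meet of the predicate of the context and an ordinary logical predicate that
ignores the refinements of the context. After this factorization, each typing
rule is an elementary inequality in a Heyting algebra. One axiom of the models
turns out to be unnecessary. The same induction also gives the extensions of
the theorem to general fibrations and to recursion.
\end{abstract}

\section{Introduction}

Refinement types describe what a program returns, and graded monads describe
what it does on the way, such as how much time it spends or how likely it is to
fail. The second description usually has to mention the input, since a loop
costs more on a longer list. Kura, Gaboardi, Sekiyama and Unno~\cite{KGSU} gave
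a generic refinement type system with such \emph{dependent effects}. Their main
theorem \cite[Section~5.3]{KGSU} says that a well-typed program satisfies its
type in every model obtained from Heyting-valued predicates and a strong graded
monad lifting.

Their proof passes through the semantics of dependent type theory. It takes
from~\cite{Kura21} a split closed comprehension category with strong fibred
coproducts, and constructs an indexed graded monad on it. It then proves
weakening and substitution lemmas for refined contexts. Finally, for each
typing rule, it assembles a morphism in a fibre and computes that this morphism
lies over the simply typed denotation of the term.

The theorem itself only asserts an inequality about that simply typed
denotation. In this paper we prove the inequality directly. We use the standard
semantics of the simply typed language~\cite{LPT03}, and we rely on no lemma
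of~\cite{KGSU} or~\cite{Kura21}. Our contributions are the following.
\begin{itemize}
\item We show that the predicate of the context factors out of the
  interpretation of every type (Lemma~\ref{lem:factor}). What remains is a
  logical predicate in which every grade is a constant.
\item We derive the soundness theorem from this by rule induction
  (Theorem~\ref{thm:main}). The complete proof is Section~\ref{sec:proof}. It
  does not use the assumption of~\cite{KGSU} that global elements preserve
  coproducts.
\item We obtain from the same induction the two extensions
  \cite[Theorems~51 and~79]{KGSU}, to arbitrary predicate fibrations and to
  recursion (Appendices~\ref{app:general} and~\ref{app:rec}).
\end{itemize}

\paragraph{Related work}
Our method is the classical one of logical relations~\cite{Plotkin73}. Reading
a refinement type as a predicate on its erasure is also well
established~\cite{RHOL,Focusing,ERT}. The closest precedent is Barthe et
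al.~\cite{HOARe}, who interpret relational refinement types at a valuation,
with a probability monad whose indices may mention variables. Our logical
predicate has the same shape, but their result concerns one particular lifting
and two truth values. Effect soundness through graded liftings is due to
Katsumata~\cite{Katsumata14}, and the Heyting-valued setting to Aguirre et
al.~\cite{Aguirre21}. The inequality behind our Lemma~\ref{lem:frame} appears,
in an ungraded form, as a hypothesis in~\cite{Kura21}. It is derived from the
strength in~\cite{KGSU}, as one step in constructing the indexed graded monad.
What we add is that this one step reduces the whole theorem to a logical
relations argument. Recently, Casey, Katsumata and Gaboardi~\cite{CKG26} proved
grade soundness operationally. Their theorem bounds traces in calculi without
refinement types, and does not cover the models considered here.

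\section{Informal Overview}

We explain the argument on cost analysis. Let $TX = X\times\mathbb{N}_\infty$
on sets, and for $P\subseteq X$ let
$\Td_m P=\{(a,c)\mid a\in P,\ c\le m\}$. Consider the type
\[ F \;=\; (x:\{x:\kw{int}\mid x\le n\})\to T_{n-x}\,\kw{unit} \]
in a context that assumes $n\ge0$. Here $n-x$ is truncated at $0$.

\subsection{Where the Context Enters}
The interpretation of~\cite{KGSU} attaches the current assumptions to every
part of a type. It reads $F$ as the following condition on $n$ and a function
$f$, where $h$ abbreviates $n\ge0\wedge x\le n$:
\[ n\ge0\ \wedge\ \forall x.\ h\Rightarrow
   \big(h\wedge f(x)\in\Td_{n-x}\{()\mid h\}\big). \]
Since the assumptions sit inside the type, substitution for $n$ behaves well
only on values already known to satisfy them.

\subsection{Our Idea: Factoring Out the Context}
The same condition can be written as $n\ge0\wedge\lp{F}_n(f)$, where
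\[ \lp{F}_n(f)\;=\;\forall x.\ x\le n\Rightarrow f(x)\in\Td_{n-x}\{()\}. \]
The predicate $\lp{F}_n$ makes sense for every $n$ and commutes with every
substitution. Once $n$ and $x$ are fixed its grade is a constant, so the
ordinary graded lifting suffices. The only step in this rewriting that is not
pure logic moves an assumption across $\Td$. For two truth values this is a
case distinction. For a general Heyting algebra it follows from the strength.

\section{The Dependent Effect System}

We recall the system of~\cite{KGSU}. Values, computations, value types,
computation types and effect terms are given by
\begin{align*}
V,W &::= x\mid()\mid(V,W)\mid\iota_iV\mid\lambda x.M\mid\kw{op}(V)
        \mid\kw{rec}\,f\,x.M\\
M,N &::= \kw{return}\,V\mid\kw{let}\,x=M\,\kw{in}\,N\mid V\,W\mid\kw{gef}(V)\\
    &\qquad\mid\kw{match}\,V\,\kw{as}\,(x,y)\,\kw{in}\,M
        \mid\kw{case}\,V\,\kw{of}\,(\iota_ix\mapsto M_i)_{i=1,2}\\
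A,B &::= \{x:b\mid\phi\}\mid(x:A)\times B\mid(x:A)\to C\mid A_1+A_2\\
C   &::= T_\E A\qquad\qquad \E::=1\mid\E\cdot\E'\mid\kw{be}(V).
\end{align*}
Formulas $\phi$ are built from predicate symbols applied to values, using
$\kw{true}$, $\kw{false}$, $\wedge$, $\vee$ and $\Rightarrow$. A base type $b$
abbreviates $\{x:b\mid\kw{true}\}$. We let $t$ range over terms and
$\sigma,\tau$ over types of both kinds. Each primitive $c$ has a signature
$(x:A)\rightarrowtriangle\tau$ with no free variables. Here $\tau$ is a value
type if $c$ is an effect-free operation $\kw{op}$, and a computation type if
$c$ is a generic effect $\kw{gef}$.

Erasing formulas and effect terms gives a simple type $|\tau|$ and a simple
context $|\Gamma|$. Terms are taken together with their simple typings. A type
is \emph{well formed} in $\Gamma$ if the values in it are simply typed in
$|\Gamma|$, extended by the variables bound in the type. Inside types we allow
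all simply typed values, including projections. This contains the ground values
allowed in~\cite{KGSU} and is closed under substitution.

The rules are in Fig.~\ref{fig:rules}, where all judgements are assumed well
formed. The premises marked $\vDash$ are semantic and are defined below. We
exclude $\kw{rec}$ until Appendix~\ref{app:rec}.

\begin{figure}[tb]
\small
\begin{mathpar}
\inferrule[S-Base]{\Gamma,x:b\vDash\phi\Rightarrow\psi}
  {\Gamma\vdash\{x:b\mid\phi\}<:\{x:b\mid\psi\}}
\and
\inferrule[S-Comp]{\Gamma\vDash\E\le\E'\\ \Gamma\vdash A<:A'}
  {\Gamma\vdash T_\E A<:T_{\E'}A'}
\and
\inferrule[S-Sum]{\Gamma\vdash A_i<:A_i'\quad(i=1,2)}
  {\Gamma\vdash A_1+A_2<:A_1'+A_2'}
\and
\inferrule[S-Pair]{\Gamma\vdash A<:A'\\ \Gamma,x:A\vdash B<:B'}
  {\Gamma\vdash(x:A)\times B<:(x:A')\times B'}
\and
\inferrule[S-Fun]{\Gamma\vdash A'<:A\\ \Gamma,x:A'\vdash C<:C'}
  {\Gamma\vdash(x:A)\to C<:(x:A')\to C'}
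\and
\inferrule[Sub]{\Gamma\vdash t:\sigma\\ \Gamma\vdash\sigma<:\tau}
  {\Gamma\vdash t:\tau}
\and
\inferrule[Var]{(x:A)\in\Gamma}{\Gamma\vdash x:A}
\and
\inferrule[Self]{(x:\{x:b\mid\phi\})\in\Gamma}
  {\Gamma\vdash x:\{y:b\mid y=x\}}
\and
\inferrule[Unit]{ }{\Gamma\vdash():\kw{unit}}
\and
\inferrule[Prim]{c:(x:A)\rightarrowtriangle\tau\\ \Gamma\vdash V:A}
  {\Gamma\vdash c(V):\tau[V/x]}
\and
\inferrule[Pair]{\Gamma\vdash V:A\\ \Gamma\vdash W:B[V/x]}
  {\Gamma\vdash(V,W):(x:A)\times B}
\and
\inferrule[Inj]{\Gamma\vdash V:A_i}{\Gamma\vdash\iota_iV:A_1+A_2}
\and
\inferrule[Lam]{\Gamma,x:A\vdash M:C}{\Gamma\vdash\lambda x.M:(x:A)\to C}
\and
\inferrule[App]{\Gamma\vdash V:(x:A)\to C\\ \Gamma\vdash W:A}
  {\Gamma\vdash V\,W:C[W/x]}
\and
\inferrule[Ret]{\Gamma\vdash V:A}{\Gamma\vdash\kw{return}\,V:T_1A}
\and
\inferrule[Let]{\Gamma\vdash M:T_\E A\\ \Gamma,x:A\vdash N:T_{\E'}B}
  {\Gamma\vdash\kw{let}\,x=M\,\kw{in}\,N:T_{\E\cdot\E'}B}
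\and
\inferrule[Match]{\Gamma\vdash V:(x:A)\times B\\
  \Gamma,x:A,y:B\vdash M:C[(x,y)/z]}
  {\Gamma\vdash\kw{match}\,V\,\kw{as}\,(x,y)\,\kw{in}\,M:C[V/z]}
\and
\inferrule[Case]{\Gamma\vdash V:A_1+A_2\\
  \Gamma,x:A_i\vdash M_i:C[\iota_ix/z]\quad(i=1,2)}
  {\Gamma\vdash\kw{case}\,V\,\kw{of}\,(\iota_ix\mapsto M_i)_{i=1,2}:C[V/z]}
\and
\inferrule[Rec]{\Gamma,f:(x:A)\to C,x:A\vdash M:C}
  {\Gamma\vdash\kw{rec}\,f\,x.M:(x:A)\to C}
\end{mathpar}
\caption{Subtyping and typing rules. In \rl{Let}, the type $T_{\E'}B$ is well
formed in $\Gamma$. In \rl{Match} and \rl{Case}, the type $C$ is well formed in
$\Gamma$ extended by $z$.}
\label{fig:rules}
\end{figure}

\section{Preliminaries on Semantics}\label{sec:semantics}

\subsection{Models}
Let $\CC$ be a bicartesian closed category with a strong monad
$(T,\eta,\mu,\theta)$ and an interpretation of the base types and primitives.
These data interpret the simply typed language~\cite{LPT03}. We write $|\tau|$
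and $|\Gamma|$ also for the corresponding objects, and $t$ also for the morphism
$\sem{t}_s:|\Gamma|\to|\tau|$ that a term denotes.

A \emph{point} of $X$ is an element of $\pt X=\CC(1,X)$, so that
$\pt(X\times Y)=\pt X\times\pt Y$. We write $f(a)$ for the application of a
morphism, or of a point of an exponential, to a point $a$. Given a complete
Heyting algebra $\Omega$, a \emph{predicate} on $X$ is a function
$\pt X\to\Omega$. Predicates are ordered pointwise, and elements of $\Omega$
are used as constant predicates. Inequalities are asserted for all values of
their free point variables.

\begin{definition}\label{def:model}
A \emph{model} consists of $\CC$, $T$ and $\Omega$ as above, and the following.
\begin{itemize}
\item A predicate for each predicate symbol, with $\sem{=}(a,a)=\top$.
\item A preordered monoid $\MM$, and a function $\sem{\kw{be}}:\pt X\to\MM$ for
  each basic effect, where $X$ interprets its argument type.
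\item A \emph{strong graded lifting} of $T$. This assigns to $m\in\MM$ and a
  predicate $P$ on $X$ a predicate $\Td_mP$ on $TX$, such that
  \begin{itemize}
  \item[(L1)] if $m\le n$ and $P(a)\le Q(f(a))$, then
    $\Td_mP(u)\le\Td_nQ(Tf(u))$;
  \item[(L2)] $P(a)\le\Td_1P(\eta(a))$;
  \item[(L3)] $\Td_m(\Td_nP)(u)\le\Td_{m\cdot n}P(\mu(u))$;
  \item[(L4)] $P(a)\wedge\Td_mQ(u)\le\Td_m(P\times Q)(\theta(a,u))$.
  \end{itemize}
  Here $f$ is any morphism, and $(P\times Q)(a,a')=P(a)\wedge Q(a')$.
\end{itemize}
The primitives must satisfy their signatures, in the sense of \eqref{eq:ax}
below.
\end{definition}

\begin{remark}
Every model of \cite[Section~5.3]{KGSU} is of this form. That paper also
requires $\CC(1,-)$ to preserve binary coproducts, which we do not. It leaves
the reflexivity of $\sem{=}$ implicit. Reflexivity cannot be omitted, because it
is exactly what soundness says about $x:b\vdash x:\{y:b\mid y=x\}$.
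\end{remark}

\subsection{Interpretation of Types}
At a point $\gamma$ of $|\Gamma|$, a formula has a value
$\sem{\phi}(\gamma)\in\Omega$ and an effect term has a value
$\E(\gamma)\in\MM$. Both are computed by evaluating the values in them at
$\gamma$ and applying the operations of $\Omega$ and $\MM$. For predicates
$P_i$ on $X_i$, define a predicate on $X_1+X_2$ by
\[ (P_1\oplus P_2)(z)=\bigvee\{P_i(a)\mid i\in\{1,2\},\ \iota_i(a)=z\}. \]
If $\CC(1,-)$ preserves binary coproducts, this is definition by cases.

The next definition is the interpretation of~\cite{KGSU}, with the type formers
of \cite[Section~3]{Kura21} and the monad of \cite[Section~5.2]{KGSU} written
out at a point.

\begin{definition}\label{def:interp}
A context gives a predicate $\sem{\Gamma}$ on $|\Gamma|$, and a type gives
predicates $\sem{\Gamma\vdash\tau}_\gamma$ on $|\tau|$. The empty context gives
$\top$, and $\sem{\Gamma,x:\tau}(\gamma,a)=\sem{\Gamma\vdash\tau}_\gamma(a)$.
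With $q=\sem{\Gamma}(\gamma)$,
\begin{align*}
\sem{\Gamma\vdash\{x:b\mid\phi\}}_\gamma(a)
  &= q\wedge\sem{\phi}(\gamma,a)\\
\sem{\Gamma\vdash(x:A)\times B}_\gamma(a,a')
  &= \sem{\Gamma,x:A\vdash B}_{\gamma,a}(a')\\
\sem{\Gamma\vdash(x:A)\to C}_\gamma(f)
  &= q\wedge\textstyle\bigwedge_a\big(\sem{\Gamma\vdash A}_\gamma(a)
     \Rightarrow\sem{\Gamma,x:A\vdash C}_{\gamma,a}(f(a))\big)\\
\sem{\Gamma\vdash A_1+A_2}_\gamma
  &= \sem{\Gamma\vdash A_1}_\gamma\oplus\sem{\Gamma\vdash A_2}_\gamma\\
\sem{\Gamma\vdash T_\E A}_\gamma
  &= q\wedge\Td_{\E(\gamma)}\sem{\Gamma\vdash A}_\gamma .
\end{align*}
\end{definition}

The premise $\Gamma\vDash\phi$ means $\sem{\Gamma}\le\sem{\phi}$. The premise
$\Gamma\vDash\E\le\E'$ means that $\E(\gamma)\le\E'(\gamma)$ whenever
$\sem{\Gamma}(\gamma)\ne\bot$. The requirement on a primitive
$c:(x:A)\rightarrowtriangle\tau$ is
\begin{equation}\label{eq:ax}
\sem{x:A}(a)\;\le\;\sem{x:A,y:\tau}(a,c(a)).
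\end{equation}

\section{Logical Predicates for Dependent Effects}\label{sec:proof}

\subsection{Reasoning under an Assumption}

We first show that the lifting can be used under an assumption $q\in\Omega$.

\begin{lemma}\label{lem:frame}
We have $q\wedge\Td_mP=q\wedge\Td_m(q\wedge P)$ and
$q\wedge(P_1\oplus P_2)=(q\wedge P_1)\oplus(q\wedge P_2)$. Moreover:
\begin{itemize}
\item[\rm(R1)] If $q\wedge P\le Q$, and $m\le n$ or $q=\bot$, then
  $q\wedge\Td_mP\le\Td_nQ$.
\item[\rm(R2)] If $k:X\to TY$ satisfies $q\wedge P(a)\le\Td_nQ(k(a))$, then\\
  $q\wedge\Td_mP(u)\le\Td_{m\cdot n}Q(\mu(Tk(u)))$.
\item[\rm(R3)] $P_i(a)\le(P_1\oplus P_2)(\iota_i(a))$.
\item[\rm(R4)] If $q\wedge P_i(a)\le R(\iota_i(a))$ for $i=1,2$, then
  $q\wedge(P_1\oplus P_2)\le R$.
\end{itemize}
\end{lemma}
\begin{proof}
View $q$ as a predicate on the object $1$, which has a single point $*$. The
unit law of the strength gives $T\pi_2(\theta(*,u))=u$. By (L4), and then (L1)
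for $\pi_2$,
\[ q\wedge\Td_mP(u)\;\le\;\Td_m(q\times P)(\theta(*,u))
   \;\le\;\Td_m(q\wedge P)(u). \]
This gives the first equation, since $\Td_m(q\wedge P)\le\Td_mP$ by (L1).
Continuing the displayed chain with (L1) gives (R1), the case $q=\bot$ being
trivial. Continuing it with (L1) for $k$ and then (L3) gives (R2). The claims
about $\oplus$ follow from its definition, because $\wedge$ distributes over
joins.
\qed
\end{proof}

\subsection{Factoring Out the Context}

\begin{definition}[logical predicate]\label{def:lp}
For $\tau$ well formed in $\Gamma$ and \emph{any} point $\gamma$ of $|\Gamma|$,
define a predicate $\lp{\tau}_\gamma$ on $|\tau|$ by
\begin{align*}
\lp{\{x:b\mid\phi\}}_\gamma(a) &= \sem{\phi}(\gamma,a)\\
\lp{(x:A)\times B}_\gamma(a,a') &= \lp{A}_\gamma(a)\wedge\lp{B}_{\gamma,a}(a')\\
\lp{(x:A)\to C}_\gamma(f) &= \textstyle\bigwedge_a
   \big(\lp{A}_\gamma(a)\Rightarrow\lp{C}_{\gamma,a}(f(a))\big)\\
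\lp{A_1+A_2}_\gamma &= \lp{A_1}_\gamma\oplus\lp{A_2}_\gamma\\
\lp{T_\E A}_\gamma &= \Td_{\E(\gamma)}\lp{A}_\gamma .
\end{align*}
\end{definition}

\begin{lemma}[substitution]\label{lem:subst}
Let $s$ substitute simply typed values for the variables of $|\Gamma|$. Then
$\lp{\tau[s]}_\delta=\lp{\tau}_{s(\delta)}$. In particular,
$\lp{\tau[V/x]}_\gamma=\lp{\tau}_{\gamma,V(\gamma)}$, and adding unused
variables to the environment does not change $\lp{\tau}$.
\end{lemma}
\begin{proof}
Induct on $\tau$, extending $s$ by $x\mapsto x$ under a binder. The environment
is consulted only to evaluate values in formulas and effect terms. There we
have $V[s](\delta)=V(s(\delta))$, the substitution property of the simply typed
semantics.
\qed
\end{proof}

\begin{lemma}[factorization]\label{lem:factor}
Let $q=\sem{\Gamma}(\gamma)$. Then
$\sem{\Gamma\vdash\tau}_\gamma=q\wedge\lp{\tau}_\gamma$, that is,
\begin{equation}\label{eq:ctx}
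\sem{\Gamma,x:\tau}(\gamma,a)\;=\;q\wedge\lp{\tau}_\gamma(a).
\end{equation}
\end{lemma}
\begin{proof}
Induct on $\tau$, for all $\Gamma$. For base types this is the definition. For
pair types, apply the induction hypothesis to $B$ and then to $A$. For sum
types and computation types, use the two equations of Lemma~\ref{lem:frame}.
For function types, put $\alpha_a=\lp{A}_\gamma(a)$ and
$\beta_a=\lp{C}_{\gamma,a}(f(a))$. By the induction hypothesis, the left side at
$f$ is
\begin{align*}
q\wedge\textstyle\bigwedge_a
  \big((q\wedge\alpha_a)\Rightarrow(q\wedge\alpha_a\wedge\beta_a)\big)
&= q\wedge\big(q\Rightarrow\textstyle\bigwedge_a(\alpha_a\Rightarrow\beta_a)\big)\\
&= q\wedge\textstyle\bigwedge_a(\alpha_a\Rightarrow\beta_a).\tag*{\qed}
\end{align*}
\end{proof}

\subsection{Soundness}

\begin{lemma}[fundamental lemma]\label{lem:fund}
Let $\gamma$ be a point of $|\Gamma|$ and $q=\sem{\Gamma}(\gamma)$.
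\begin{enumerate}
\item If $\Gamma\vdash\sigma<:\tau$, then $|\sigma|=|\tau|$ and
  $q\wedge\lp{\sigma}_\gamma\le\lp{\tau}_\gamma$.
\item If $\Gamma\vdash t:\tau$, then $q\le\lp{\tau}_\gamma(t(\gamma))$.
\end{enumerate}
\end{lemma}
\begin{proof}
Both parts are inductions on the derivation, for all $\gamma$, and IH denotes
an induction hypothesis. We use \eqref{eq:ctx} whenever a premise extends the
context.

\smallskip\noindent\emph{Part 1.} Each rule preserves equality of erasures, so
we check the inequality.
\begin{itemize}
\item \rl{S-Base}. The premise says
  $q\wedge\sem{\phi}(\gamma,a)\le\sem{\psi}(\gamma,a)$.
\item \rl{S-Comp}. The IH and the subeffecting premise are the hypotheses of
  (R1).
\item \rl{S-Sum}. The IH and (R3) give
  $q\wedge\lp{A_i}_\gamma(a)\le\lp{A_1'+A_2'}_\gamma(\iota_i(a))$. Apply (R4).
\item \rl{S-Pair}. The element
  $q\wedge\lp{A}_\gamma(a)\wedge\lp{B}_{\gamma,a}(a')$ is below
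  $\lp{A'}_\gamma(a)$ by the first IH, and below $\lp{B'}_{\gamma,a}(a')$ by
  the second.
\item \rl{S-Fun}. Let
  $r=q\wedge\lp{(x:A)\to C}_\gamma(f)\wedge\lp{A'}_\gamma(a)$. The first IH
  gives $r\le\lp{A}_\gamma(a)$, hence $r\le\lp{C}_{\gamma,a}(f(a))$. The second
  then gives $r\le\lp{C'}_{\gamma,a}(f(a))$. Move $\lp{A'}_\gamma(a)$ to the
  right and take the meet over $a$.
\end{itemize}

\noindent\emph{Part 2.} Write $v=V(\gamma)$ and $w=W(\gamma)$. Substitution and
weakening in types are handled by Lemma~\ref{lem:subst}.
\begin{itemize}
\item \rl{Sub}. Combine the IH with Part 1.
\item \rl{Var}. By \eqref{eq:ctx}, $q$ is the meet of
  $\lp{A}_\gamma(x(\gamma))$ over all $(x:A)\in\Gamma$.
\item \rl{Self}, \rl{Unit}. The right side is $\top$.
\item \rl{Prim}. The IH, \eqref{eq:ax} and \eqref{eq:ctx} give
  $q\le\lp{A}_\gamma(v)\le\lp{\tau}_{\gamma,v}(c(v))$.
\item \rl{Pair}. The two IHs give
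  $q\le\lp{A}_\gamma(v)\wedge\lp{B}_{\gamma,v}(w)$.
\item \rl{Inj}, \rl{Ret}. Combine the IH with (R3) and (L2), respectively.
\item \rl{Lam}. The IH says
  $q\wedge\lp{A}_\gamma(a)\le\lp{C}_{\gamma,a}(M(\gamma,a))$, and
  $M(\gamma,a)=(\lambda x.M)(\gamma)(a)$. Move $\lp{A}_\gamma(a)$ to the right
  and take the meet over $a$.
\item \rl{App}. The IHs put $q$ below both $\lp{A}_\gamma(w)$ and
  $\lp{A}_\gamma(w)\Rightarrow\lp{C}_{\gamma,w}(v(w))$. Hence
  $q\le\lp{C}_{\gamma,w}(v(w))$.
\item \rl{Let}. The term evaluates to $\mu(Tk(M(\gamma)))$, where $k$ is the
  morphism $N(\gamma,-)$. Since $x$ occurs in neither $\E'$ nor $B$, the IH
  for $N$ says
  \[ q\wedge\lp{A}_\gamma(a)\;\le\;\Td_{\E'(\gamma)}\lp{B}_\gamma(k(a)). \]
  The IH for $M$ says $q\le\Td_{\E(\gamma)}\lp{A}_\gamma(M(\gamma))$. Apply
  (R2).
\item \rl{Match}. Write $v=(a,a')$, so that the term evaluates to
  $M(\gamma,a,a')$. The IH for $V$, and then the IH for $M$, give
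  \[ q\;\le\;q\wedge\lp{A}_\gamma(a)\wedge\lp{B}_{\gamma,a}(a')
     \;\le\;\lp{C}_{\gamma,v}(M(\gamma,a,a')). \]
\item \rl{Case}. The term evaluates to $h(\gamma,v)$, where $h$ is the morphism
  with $h\circ(\mathrm{id}\times\iota_i)=M_i$. Put
  $R(z)=\lp{C}_{\gamma,z}(h(\gamma,z))$. The IH for $M_i$ says
  $q\wedge\lp{A_i}_\gamma(a)\le R(\iota_i(a))$. The IH for $V$ and (R4) now
  give $q\le R(v)$.\qed
\end{itemize}
\end{proof}

\begin{theorem}[soundness]\label{thm:main}
In every model, if a recursion-free value or computation $t$ satisfies
$\Gamma\vdash t:\tau$, then $(\mathrm{id},\sem{t}_s)$ lifts to a morphism of
predicates $\sem{\Gamma}\to\sem{\Gamma,x:\tau}$. That is,
\[ \sem{\Gamma}(\gamma)\;\le\;\sem{\Gamma,x:\tau}(\gamma,t(\gamma))
   \qquad\text{for all }\gamma\in\pt|\Gamma|. \]
Moreover, $\Gamma\vdash\sigma<:\tau$ implies
$\sem{\Gamma\vdash\sigma}\le\sem{\Gamma\vdash\tau}$.
\end{theorem}
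\begin{proof}
Take the meet of both sides of each inequality in Lemma~\ref{lem:fund} with
$q$, and apply Lemma~\ref{lem:factor}.
\qed
\end{proof}

\section{Instances}

The fundamental lemma gives soundness directly in the form that applications
need.

\begin{corollary}
If $\Gamma\vdash M:T_\E\{x:b\mid\phi\}$, then
\[ \sem{\Gamma}(\gamma)\;\le\;
   \Td_{\E(\gamma)}\big(\sem{\phi}(\gamma,-)\big)(M(\gamma)). \]
\end{corollary}

\begin{example}[cost analysis]
Take the model of the overview, and let $\gamma$ satisfy $\Gamma$. If
$M(\gamma)=(a,c)$, then $\phi$ holds at $(\gamma,a)$ and $c\le\E(\gamma)$.
\end{example}

The instances in \cite[Section~6]{KGSU} allow recursion, and so use
Theorem~\ref{thm:rec}. Checking that a particular lifting gives an admissible
model is a separate task, which we do not revisit.

\section{Conclusions and Future Work}

Once the predicate of the context is factored out, soundness for dependent
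effects is an ordinary logical relations argument over the given graded
lifting. Indexed graded monads still describe the structure of the semantics,
but the soundness proof does not have to construct one. To validate a new
typing rule it now suffices to check one inequality. This may help in the
search for a \rl{Let} rule whose second grade depends on the bound variable, a
problem raised in~\cite{KGSU}.

\appendix

\section{General Predicate Fibrations}\label{app:general}

Theorem~51 of~\cite{KGSU} replaces $\Omega$-valued predicates by an arbitrary
fibration, and assumes an indexed graded monad as part of the model. We show
that Section~\ref{sec:proof} also proves this version.

Let $p$ be a preordered fibration over $\CC$ that is fibred bicartesian closed
and has simple products satisfying the Beck--Chevalley condition. A predicate
on $X$ is now an object over $X$. We use the internal logic of
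$p$~\cite{Jacobs}. An inequality with free variables is read in the fibre over
the product of their objects. Substitution is reindexing, $\bigwedge_a$ is the
simple product, and equality of predicates is inequality in both directions.

For a predicate $H$ on $I$, the fibre $\RR_H$ of the refinement fibration is the
following category. An object is an $X$ together with a predicate $P$ on
$I\times X$ such that $P(\gamma,a)\le H(\gamma)$. A morphism $P\to Q$ is a map
$f:I\times X\to Y$ with $P(\gamma,a)\le Q(\gamma,f(\gamma,a))$. Reindexing along
a morphism of predicates $s:H'\to H$ sends $P$ to
$H'(\delta)\wedge P(s(\delta),a)$.

A \emph{general model} interprets the predicate symbols in $p$, with $=$
reflexive, and provides the following.
\begin{itemize}
\item Binary coproducts $+_H$ in each $\RR_H$. They are preserved by reindexing
  and lie over the coproducts of $\CC$.
\item Preordered monoids $\MM_H$, contravariantly functorial in $H$. Each basic
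  effect is an element of $\MM_\top$ over its argument type.
\item An $\MM_H$-graded monad $\Td^H$ on each $\RR_H$, commuting with
  reindexing. It lies over $T$: it acts by $X\mapsto TX$ and
  $f\mapsto Tf\circ\theta$, its unit and multiplication are $\eta$ and $\mu$,
  and its subeffecting maps are identities on $TX$.
\end{itemize}
Types are interpreted by Definition~\ref{def:interp}, except that its last two
clauses use $+_H$ and $\Td^H$ for $H=\sem{\Gamma}$. Effect terms are interpreted
and compared in $\MM_H$, with $\kw{be}(V)$ obtained by reindexing along
$V:H\to\top$. The primitives must satisfy \eqref{eq:ax}. Every model of
\cite[Theorem~51]{KGSU} is a general model.

\begin{theorem}\label{thm:general}
Theorem~\ref{thm:main} holds in every general model, with its inequalities read
in the fibres of $p$.
\end{theorem}
\begin{proof}
Every predicate on $I\times X$ is an object of $\RR_\top$. Define $\oplus$ and
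$\Td_m$ to be the coproduct and the graded monad of $\RR_\top$, and let
$\E(\gamma)$ stand for the interpretation of $\E$ in $\MM_\top$.
Definition~\ref{def:lp} then makes sense. All these operations commute with
reindexing along morphisms $\top\to\top$, so Lemma~\ref{lem:subst} holds by the
same induction.

Let $m|_H$ be the reindexing of $m\in\MM_\top$ along $H\le\top$. Reindexing is
functorial and preserves the monoid operations, so the interpretation of $\E$
in $\MM_H$ is $\E|_H$. Reindexing the monad and the coproducts along $H\le\top$
gives
\begin{equation}\label{eq:restrict}
\begin{aligned}
H\wedge\Td_mP&=\Td^H_{m|_H}(H\wedge P),\\
H\wedge(P_1\oplus P_2)&=(H\wedge P_1)+_H(H\wedge P_2).
\end{aligned}
\end{equation}
The functors $\Td^H$ and $+_H$ preserve maps that lie over identities, so they
respect equality of predicates in our sense. Hence \eqref{eq:restrict} supplies
the computation and sum cases of Lemma~\ref{lem:factor}. Its other cases are
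valid in the internal logic.

Next we check (L2) and (R1)--(R4) with $q=H(\gamma)$, where all data may depend
on $\gamma$.
\begin{itemize}
\item (L2) and (R3) are the unit and the coprojections of $\RR_\top$.
\item In (R1) the condition on grades is now $m|_H\le n|_H$. The identity of
  $X$ is a morphism $H\wedge P\to H\wedge Q$. Apply $\Td^H$ and use
  \eqref{eq:restrict}.
\item In (R2), $k$ is a morphism $H\wedge P\to\Td^H_{n|_H}(H\wedge Q)$ by
  \eqref{eq:restrict}. Apply $\Td^H_{m|_H}$, compose with the multiplication,
  and use \eqref{eq:restrict} again.
\item In (R4), the $\iota_i$ are morphisms $H\wedge P_i\to H\wedge R$. Their
  cotuple lies over the identity, and by \eqref{eq:restrict} its domain is
  $H\wedge(P_1\oplus P_2)$.
\end{itemize}
Apart from these facts and the axioms of the model, the proof of
Lemma~\ref{lem:fund} uses only the intuitionistic rules for $\wedge$,
$\Rightarrow$ and $\forall$, and equations that hold between morphisms of
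$\CC$. It is therefore valid as written in the internal logic, and so is the
proof of Theorem~\ref{thm:main}.
\qed
\end{proof}

\section{Recursion}\label{app:rec}

We take the hypotheses of \cite[Theorem~79]{KGSU}. The category $\CC$ is
enriched in $\omega$-cpos, with continuous tupling, cotupling and currying
$\Lambda$. There is a point of $T0$ whose image $\bot$ in each $TY$ is the least
point. The model is \emph{admissible}: for every well-formed $\Gamma\vdash C$,
the set of morphisms $g:|\Gamma|\to|C|$ with
\[ \sem{\Gamma}(\gamma)\;\le\;\sem{\Gamma\vdash C}_\gamma(g(\gamma)) \]
contains the constant map $\bot$ and is closed under suprema of
$\omega$-chains.

The value $\kw{rec}\,f\,x.M$ denotes the least fixed point $\Lambda(\sup_ng_n)$.
Here $g_0$ is the constant map $\bot$,\footnote{This map is least in
$\CC(X,TY)$. Let $r$ be the pointwise $T$-algebra structure on the exponential
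$(TY)^X$. Then $r(\bot)\le r(\eta(g))=g$ for every point $g$. Also $r(\bot)$ is
the constant function $\bot$, because $\bot$ factors through $T0$ and
$0\times X$ is initial.} and
$g_{n+1}(\gamma,a)=M(\gamma,\Lambda g_n(\gamma),a)$.

\begin{theorem}\label{thm:rec}
In admissible models, Theorems~\ref{thm:main} and~\ref{thm:general} hold for all
terms.
\end{theorem}
\begin{proof}
We add the case \rl{Rec} to Lemma~\ref{lem:fund}, using fixed-point induction
as in~\cite{KGSU}. Let $F=(x:A)\to C$. Call $g:|\Gamma|\times|A|\to|C|$
\emph{good} if
\[ q\wedge\lp{A}_\gamma(a)\;\le\;\lp{C}_{\gamma,a}(g(\gamma,a)), \]
or equivalently if $q\le\lp{F}_\gamma(\Lambda g(\gamma))$. By \eqref{eq:ctx},
admissibility for $\Gamma,x:A\vdash C$ says that $g_0$ is good and that suprema
of chains of good morphisms are good. If $g_n$ is good, then \eqref{eq:ctx} and
the IH for $M$ give
\begin{align*}
q\wedge\lp{A}_\gamma(a)
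 &\le\sem{\Gamma,f:F,x:A}(\gamma,\Lambda g_n(\gamma),a)\\
 &\le\lp{C}_{\gamma,a}(g_{n+1}(\gamma,a)),
\end{align*}
where we use that $f$ occurs in neither $A$ nor $C$. Thus every $g_n$ is good,
and so is $\sup_ng_n$. This is the required inequality
$q\le\lp{F}_\gamma((\kw{rec}\,f\,x.M)(\gamma))$.
\qed
\end{proof}

\end{document}
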